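\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\ep{\epsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\one{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title[Shear flows with large curvature]{Asymptotic stability of shear flows with large curvature at Yudovich regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Luo proved that a non-negative shear flow $(f(y),0)$ in $\R\times[0,1]$ carries away small, compactly supported vorticity perturbations, provided that $f''$ is small and vanishes at the walls. We treat profiles of arbitrary curvature.

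A non-negative concave profile carries every compactly supported perturbation that is small in $L^1\cap L^\infty$ to downstream infinity if and only if it does not vanish at both walls. For Poiseuille flow, arbitrarily small perturbations travel upstream. The stability statement comes from a sharp spectral criterion, which also applies to all positive profiles with $f''>0$. For perturbations restricted only in $L^\infty$, we allow $f''$ to be non-zero at the walls and find the optimal amplitude. It equals $1$ for the Couette flow $f(y)=y$.
\end{abstract}

\maketitle

\section{Introduction}

An ideal fluid has no dissipation, so a perturbed shear flow can relax only through transport. In a periodic channel, transport acts by phase mixing, and the nonlinear theory needs Gevrey regularity \cite{BM,IJ,MZ}. In the infinite channel $\Om=\R\times[0,1]$, the current can instead remove the perturbation from view. Guo and Luo \cite{GL} used this to prove asymptotic stability for merely bounded vorticity.

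For a profile $f\in C^2([0,1])$, the vorticity perturbation solves\footnote{The right-hand side is printed with the opposite sign in \cite{GL}. This does not affect the results quoted here.}
\begin{equation}\label{eq:euler}
\p_t\om+f(y)\p_x\om+u\cdot\nabla\om=f''(y)u^y,\qquad \om|_{t=0}=\om_{in}.
\end{equation}
Here $u=u[\om]=(-\p_y\psi,\p_x\psi)$, $\Delta\psi=\om$, and $\psi=0$ on $\p\Om$. Equivalently, $q:=f'(y)-\om$ is transported by $(f,0)+u$. With $d(y)=\min\{y,1-y\}$, the hypotheses of \cite[Theorem 1.1]{GL} are that, for some $\delta>0$,
\begin{align}
f(y)&\ge\delta d(y),\tag{H1}\label{H1}\\
|f''(y)|&\le C_*\delta d(y),\tag{H2}\label{H2}
\end{align}
where $C_*$ is a small universal constant. The conclusion is that $\om(t)\to0$ in $L^1_{loc}$ for compactly supported data that are small in $L^\infty$.

Condition \eqref{H2} confines $f$ to a small neighborhood of the affine profiles. It excludes every parabola, however flat. This leads to the following question.
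\begin{center}
\textit{Does a strongly curved shear flow still carry its perturbations downstream?}
\end{center}

\subsection{Main result}
Borrowing a term from \cite{GMV}, we say that a perturbation is \emph{washed out} if
\begin{equation}\label{eq:wash}
\lim_{t\to\infty}\int_{\{x<R\}}|\om(t)|\,dz=0\qquad\text{for every }R\in\R,
\end{equation}
where $z=(x,y)$. This implies the local decay stated in \cite{GL}, and the weighted estimate proved there in fact gives \eqref{eq:wash}.

For concave profiles, \eqref{H1} just says that $f\ge0$ and $f\not\equiv0$. In this class we have a complete answer.

\begin{theorem}\label{thm:concave}
Let $f\in C^2([0,1])$ be concave and satisfy \eqref{H1}.
\begin{enumerate}
\item If $f(0)+f(1)>0$, there is $\ep=\ep(f)>0$ such that every compactly supported $\om_{in}$ with
\begin{equation}\label{eq:small}
\|\om_{in}\|_{L^1}+\|\om_{in}\|_{L^\infty}\le\ep
\end{equation}
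is washed out.
\item If $f(0)=f(1)=0$, then for every $\ep>0$ there are $c>0$ and a compactly supported $\om_{in}$ satisfying \eqref{eq:small} such that
\[
\liminf_{t\to\infty}\int_{\{x<-ct\}}|\om(t)|\,dz>0 .
\]
\end{enumerate}
\end{theorem}

The reflection $y\mapsto1-y$, $\om\mapsto-\om$ is a symmetry, so one may always assume $f(0)\le f(1)$. We do so in the statement for convex profiles.

\begin{theorem}\label{thm:convex}
Let $f\in C^2([0,1])$ satisfy \eqref{H1}, $f''>0$ on $[0,1]$, and $f(0)\le f(1)$. If $f(0)>0$ or $f'(1)<2f'(0)$, the conclusion of Theorem \ref{thm:concave}(1) holds.
\end{theorem}

\begin{remark}[Examples]
Theorem \ref{thm:concave}(1) covers $\tanh(ky)$ for every $k>0$, the jets $c+y(1-y)$ for every $c>0$, and the Couette--Poiseuille flows $y(b-y)$ for every $b>1$. It fails at $b=1$, which is Poiseuille flow. Thus \eqref{H1} alone does not imply washout.
\end{remark}

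\subsection{The optimal amplitude}
The theorems above ask for smallness in $L^1$, which \cite{GL} does not. The next one has no such requirement and contains the decay statement of \cite[Theorem 1.1]{GL}. It removes the factor $d(y)$ from \eqref{H2} and replaces the small amplitude by the optimal one.

\begin{theorem}\label{thm:amp}
\begin{enumerate}
\item For every $\vartheta\in(0,1)$ there is $c_\vartheta>0$ with the following property. If $f\in C^2([0,1])$ satisfies \eqref{H1} and $\|f''\|_{L^\infty}\le c_\vartheta\delta$, then every compactly supported $\om_{in}$ with $\|\om_{in}\|_{L^\infty}\le\vartheta\delta$ is washed out.
\item Let $f(y)=y$, for which $\delta=1$. For every $\vartheta>1$, equation \eqref{eq:euler} has a non-zero steady solution $\om\in C_c^\infty(\Om)$ with $\|\om\|_{L^\infty}\le\vartheta$.
\end{enumerate}
\end{theorem}

\subsection{A spectral criterion}
Theorems \ref{thm:concave}(1) and \ref{thm:convex} follow from a result that assumes nothing about the size or sign of $f''$. For $0<a<\pi$, we say that $f$ satisfies $(\mathrm S_a)$ if the Rayleigh problem
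\begin{equation}\label{eq:rayleigh}
(\lambda+sf)(\phi''+s^2\phi)=sf''\phi,\qquad\phi(0)=\phi(1)=0,
\end{equation}
has no non-zero solution $\phi\in W^{2,\infty}(0,1)$ when $\re s=a$ and $\re\lambda\ge0$. Solutions of \eqref{eq:rayleigh} are the linear modes $\psi=e^{\lambda t+sx}\phi(y)$. We write
\[
M(t)=\int_\Om|e^{-ax}\om|^p\,dz,\quad
\cD(t)=\int_\Om y\,|e^{-ax}\om|^p\,dz,\quad
\|\om\|_{ul}=\sup_{x_0}\int_{|x-x_0|\le1}|\om|\,dz .
\]

\begin{theorem}\label{thm:crit}
Let $f\in C^2([0,1])$ satisfy $f(y)\ge\delta y$ with $\delta>0$, and let $0<a<\pi$.
\begin{enumerate}
\item Assume $(\mathrm S_a)$. For any $\Lambda>0$ and $\vartheta\in(0,1)$ there are $p\in(1,2)$ and $\ep,C>0$ such that the following holds. Let $\om_{in}$ have compact support and $\|\om_{in}\|_{L^\infty}\le\Lambda$. If $f(0)=0$, assume also that $q_{in}=f'-\om_{in}$ satisfies
\begin{equation}\tag{H3}\label{H3}
q_{in}\le f'(0)+\ep\ \text{ a.e.,}\qquad\text{or}\qquad|q_{in}-f'(0)|\le\vartheta f'(0)\ \text{ a.e.}
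\end{equation}
Then on every interval $[t_0,t_1]$ on which $\|\om(t)\|_{ul}\le\ep$,
\begin{equation}\label{eq:main}
M(t_1)+\int_{t_0}^{t_1}\cD\,dt\le CM(t_0).
\end{equation}
If $\|\om(t)\|_{ul}\le\ep$ for all $t\ge0$, the perturbation is washed out. If moreover $f(0)>0$, then $M(t)$ decays exponentially.
\item Suppose $(\mathrm S_a)$ fails. Then for any $p\in(1,2)$ and $\ep,C>0$, estimate \eqref{eq:main} is violated by a solution with compactly supported data and $\|\om(t)\|_{L^\infty}\le\ep$ on $[t_0,t_1]$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}
The closest result is \cite{GL}. We take from it the exponential weight, the weighted $L^1$ mass, and the idea of symmetrizing the nonlinear term in that mass.

Two sequels concern Couette flow with an interior stagnation line. Guo, Luo and Qin \cite{GLQ} construct small steady states and waves whose speed lies inside the range of the profile. Guo and Luo \cite{GL2} prove velocity damping for small non-negative perturbations. Both have $f''=0$. Huang, Xie and Zhang \cite{HXZ} construct non-shear steady states with non-stagnant far field by a min--max method, and our proof of Theorem \ref{thm:amp}(2) is of the same type. Periodic waves near Poiseuille flow appear in \cite{CL}, and solitary waves with piecewise constant vorticity in \cite{MSW}. For finite channels with inflow and outflow, see \cite{MY,GMV}.

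Condition $(\mathrm S_a)$ is a weighted-space way of excluding absolute instability \cite{HM}. The scheme of combining unweighted Lyapunov stability with weighted linear decay is that of Pego and Weinstein \cite{PW}. The conserved quantities we use are the pseudomomentum and pseudoenergy of Arnold's method \cite{AK,MS}. Lyapunov stability in an unbounded strip goes back to Caprino and Marchioro \cite{CM}.

\subsection{Method and outline}
The weight produces the damping term $\cD$, which degenerates at a stagnant wall. It must control both the back-flow and the stretching term $f''u^y$. We work in $L^p$ with $1<p<2$, because the Hardy inequality that handles these two terms fails at both endpoints.
\begin{itemize}
\item Section \ref{sec:kernel} proves this inequality and a lower bound, with the optimal constant, for the self-induced drift of a vorticity distribution.
\item Section \ref{sec:amp} proves Theorem \ref{thm:amp}.
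\item Section \ref{sec:crit} proves Theorem \ref{thm:crit}. Large curvature creates two difficulties. Particles may cross the channel, so $\om$ need not stay small in $L^\infty$. Also, the stretching term can exceed the damping at a given time. We show that its time integral is small when $p$ is close to $2$.
\item Section \ref{sec:verify} checks the criterion for concave and convex profiles.
\item Section \ref{sec:up} proves Theorem \ref{thm:concave}(2), using small solitary waves that move upstream.
\item Section \ref{sec:discuss} lists what remains open.
\end{itemize}

\section{Velocity estimates in the infinite channel}\label{sec:kernel}

\subsection{Yudovich solutions and the Biot--Savart law}
We use the following facts from \cite[Proposition 2.2, Lemma 2.3, Proposition 3.1]{GL}. Bounded, compactly supported data give a unique global solution. Its velocity is log-Lipschitz, and
\[
\|\om(t)\|_{L^\infty}\le\|\om_{in}\|_{L^\infty}+\|f''\|_{L^\infty}.
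\]
For $a<\pi$, both $e^{a|x|}\om$ and $e^{a|x|}u$ lie in $L^1\cap L^\infty$, locally uniformly in time. The solution is renormalized, and test functions need not vanish on the walls. We write $D_t=\p_t+f\p_x+u\cdot\nabla$ for the derivative along the area-preserving flow.

The kernel of $\om\mapsto u$ is $K(x-x',y,y')$, where
\begin{gather*}
K^x=\tfrac12(P_{y+y'}-P_{y-y'}),\qquad P_t(x)=\frac{\sin\pi t}{2(\cosh\pi x-\cos\pi t)},\\
K^y=\p_xG,\qquad G=-\frac1{4\pi}\log\frac{\cosh\pi x-\cos\pi(y+y')}{\cosh\pi x-\cos\pi(y-y')}.
\end{gather*}
For $0<t<2$, the Poisson kernel $P_t$ has Fourier transform $\sinh(\xi(1-t))/\sinh\xi$. In particular $\int P_t\,dx=1-t$. Direct computation gives
\begin{equation}\label{eq:P}
|P_t|\le\frac1{2\sinh\pi|x|},\qquad|\p_tP_t|\le\frac{\pi}{2(\cosh\pi x-\cos\pi t)},
\end{equation}
and, for each $r_0>0$,
\begin{equation}\label{eq:Kfar}
|K^y|\lesssim_{r_0}yy'e^{-\pi|x|}\qquad\text{if }|x|+|y-y'|\ge r_0 .
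\end{equation}
Since $K$ is $O(|z-z'|^{-1})$ near the diagonal and decays exponentially,
\begin{equation}\label{eq:uinf}
\|u[\om]\|_{L^\infty}\lesssim\|\om\|_{L^\infty}^{1/2}\|\om\|_{ul}^{1/2}.
\end{equation}

\subsection{A Hardy inequality}
Let $\ell(t)=\log\frac{1+t}{|1-t|}$.

\begin{lemma}\label{lem:hardy}
For $0\le a<\pi$,
\begin{equation}\label{eq:Kint}
\int e^{a|x|}|K^x|\,dx\lesssim\min\{1,y'/y\},\qquad\int e^{a|x|}|K^y|\,dx\lesssim\ell(y'/y).
\end{equation}
For $1<p\le2$ and $0\le\alpha<1/p$,
\begin{equation}\label{eq:hardy}
\|y^{-\alpha}e^{-ax}u[\om]\|_{L^p}\lesssim\|y^{1-\alpha}e^{-ax}\om\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int e^{a|x|}|P_t|\,dx\lesssim1$ uniformly in $t$. If $y'<y/2$, write $K^x=\frac12\int_{y-y'}^{y+y'}\p_tP_t\,dt$. By \eqref{eq:P}, $\int e^{a|x|}|\p_tP_t|\,dx\lesssim1/t$ for $0<t\le3/2$. This gives the bound for $K^x$.

Since $|G|$ decreases in $|x|$,
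\[
\int|K^y|\,dx=2|G(0,y,y')|=\frac1\pi\log\frac{\sin\frac\pi2(y+y')}{\sin\frac\pi2|y-y'|}\le\frac1\pi\ell(y'/y).
\]
For $|x|\ge1$, the weight is handled by \eqref{eq:Kfar} and $yy'\le\ell(y'/y)$.

Suppose a kernel $H(x-x',y,y')$ satisfies $\int|H|\,dx\le y^{-1}k(y'/y)$. By the Young and Minkowski inequalities, its operator norm obeys
\begin{equation}\label{eq:schur}
\|H\|_{L^p\to L^p}\le\int_0^\infty k(t)t^{-1/p}\,dt .
\end{equation}
For \eqref{eq:hardy}, take $k(t)=Ct^{\alpha-1}(\min\{1,t\}+\ell(t))$. The integral converges at $0$ because $p>1$, and at infinity because $\alpha<1/p$.
\end{proof}

Let $1<p<2$, $b=pa$ and $W=e^{-bx}$. H\"older's inequality and \eqref{eq:hardy} with $\alpha=1-1/p$ give
\begin{equation}\label{eq:crude}
\int W|u[\om]|\,|\zeta|^{p-1}\lesssim\int Wy\,(|\om|^p+|\zeta|^p).
\end{equation}
For $\gamma>0$, we measure the possible back-flow by
\[
B_\gamma[\om]=\int W\,(|u[\om]|-\gamma y)_+\,dz .
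\]
Clearly $B_{2\gamma}[\om_1+\om_2]\le B_\gamma[\om_1]+B_\gamma[\om_2]$. Applying \eqref{eq:hardy} with exponent $r$, we find
\begin{equation}\label{eq:B}
B_\gamma[\om]\le\int W(\gamma y)^{1-r}|u[\om]|^r\lesssim\int Wy|\om|^r,\qquad p\le r<2 .
\end{equation}

\subsection{The self-induced drift}
The next lemma is a signed version of \cite[Lemma 4.2]{GL} with explicit constants.

\begin{lemma}\label{lem:drift}
Let $W=e^{-bx}$ with $0<b<2\pi$. Let $\mu$ be bounded and supported in $\{y\le\kappa\}$, with $W\mu\in L^1$. Then
\[
\int Wu^x[\mu]\,|\mu|\ge-\|\mu\|_{L^\infty}\int W\Big[\big(y-\tfrac{y^2}2\big)\mu_-+\tfrac12(2y-1)_+^2\,\mu_++\mathcal E(b,\kappa)\,y|\mu|\Big].
\]
Here $\mathcal E(b,\kappa)\to0$ when either argument tends to $0$ with the other fixed.
\end{lemma}

\begin{proof}
Write the left side as a double integral. We first replace $W(x)$ by
\[
W_*=\min\{W(x),W(x')\}=\sqrt{W(x)W(x')}\,e^{-b|x-x'|/2}.
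\]
We have $0\le W(x)-W_*\le2\sinh(b|x-x'|/2)\sqrt{W(x)W(x')}$, and
\begin{equation}\label{eq:bathtub}
\Big(\int_0^1|\mu|\,dy\Big)^2\le2\|\mu\|_{L^\infty}\int_0^1y|\mu|\,dy .
\end{equation}
By Young's inequality, the replacement costs at most the last term in the lemma, with
\[
\mathcal E(b,\kappa)=4\int\sinh(b|x|/2)\sup_{|t|\le2\kappa}|P_t(x)|\,dx .
\]
The two limits follow from \eqref{eq:P} and dominated convergence.

Set $\langle g,h\rangle_t=\iint W_*P_t(x-x')g(x)h(x')\,dx\,dx'$. Write $\mu_\pm$ for the slices at height $y$ and $\mu'_\pm$ for those at height $y'$. After symmetrization, the remaining integral is
\begin{equation}\label{eq:four}
\iint_{y'<y}\Big(\langle\mu_+,\mu'_+\rangle_{y+y'}+\langle\mu_+,\mu'_-\rangle_{y-y'}-\langle\mu_-,\mu'_-\rangle_{y+y'}-\langle\mu_-,\mu'_+\rangle_{y-y'}\Big)dy'dy .
\end{equation}
The second term is non-negative. The first is negative only for $y+y'>1$, so it contributes at least $-\frac12\|\mu\|_{L^\infty}\int W(2y-1)_+^2\mu_+$.

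For $y'<y$, the Fourier transform of $P_{|y-y'|}-P_{y+y'}$ is
\[
2\xi\coth\xi\cdot\frac{\sinh(\xi y')\cosh(\xi(1-y))}{\xi\cosh\xi}.
\]
The fraction is the Green function of $\xi^2-\p_y^2$ with a Dirichlet condition at $0$ and a Neumann condition at $1$. Hence $P_{|y-y'|}-P_{y+y'}$ is a positive definite kernel on $\Om$. It remains so after multiplication by $e^{-b|x-x'|/2}$, whose Fourier transform is positive. Testing with $\sqrt W\mu_-$ gives
\[
\iint_{y'<y}\langle\mu_-,\mu'_-\rangle_{y+y'}\le\iint_{y'<y}\langle\mu_-,\mu'_-\rangle_{y-y'} .
\]
The last two terms of \eqref{eq:four} are therefore bounded below by
\[
-\iint_{y'<y}\langle\mu_-,|\mu'|\rangle_{y-y'}\ge-\|\mu\|_{L^\infty}\int W\mu_-\int_0^y(1-t)\,dt\,dz.\qedhere
\]
\end{proof}

\subsection{From integrability to washout}

\begin{lemma}\label{lem:wash}
If $M$ is bounded and $\int_0^\infty\cD\,dt<\infty$, then \eqref{eq:wash} holds.
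\end{lemma}

\begin{proof}
For $0\le\varphi\in C_c^\infty(\R)$, the function $t\mapsto\int\varphi(x)y|\om|^p$ is integrable. It is also Lipschitz, because $\om$ and $u$ are uniformly bounded. So it tends to $0$. As $\om$ is bounded, $\om(t)\to0$ in $L^1_{loc}(\Om)$. Finally, $\int_{x<-L}|\om|\lesssim e^{-aL}M^{1/p}$ by H\"older's inequality.
\end{proof}

\section{The amplitude threshold}\label{sec:amp}

\subsection{Washout below the threshold}

\begin{proof}[Proof of Theorem \ref{thm:amp}(1)]
By scaling and reflection, assume $\delta=1$ and $f(0)\le f(1)$. Let $c=\|f''\|_{L^\infty}$. Then $f'\ge-c$, so \eqref{H1} gives $f\ge(1-c)\min\{y,\frac12\}$.

Take $p=\frac32$, $r=\frac74$ and $\gamma=(1-\vartheta)/8$. Fix $a>0$ so small that $\mathcal E(b,1)\le\gamma$, and assume $c\le2\gamma$. The constants below depend only on $\vartheta$.

Write $\om=\mu+\zeta$, where $D_t\mu=0$ and $\mu(0)=\om_{in}$. Then $D_t\zeta=f''u^y$. Since $\zeta$ is the change of $f'(y)$ along a trajectory, $|\zeta|\le c$. Put $\cD_\mu=\int Wy|\mu|$ and $\cD_\zeta=\int Wy|\zeta|^p$, so that $\cD\lesssim\cD_\mu+\cD_\zeta$.

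Both $y-\frac{y^2}2$ and $\frac12(2y-1)_+^2$ are at most $\min\{y,\frac12\}$, and $\min\{y,\frac12\}\ge\frac y2$. So Lemma \ref{lem:drift} yields
\[
\int W(f+u^x[\mu])|\mu|\ge\Big(\frac{1-c-\vartheta}2-\gamma\Big)\cD_\mu\ge2\gamma\cD_\mu .
\]
Also $\int Wu^x[\zeta]|\mu|\ge-\gamma\cD_\mu-B_\gamma[\zeta]$, and $B_\gamma[\zeta]\lesssim c^{1/4}\cD_\zeta$ by \eqref{eq:B}. Hence
\[
\frac d{dt}\int W|\mu|=-b\int W(f+u^x)|\mu|\le-b\gamma\cD_\mu+Cc^{1/4}\cD_\zeta .
\]
Next, $f+u^x\ge\frac y4-(|u|-\frac y8)_+$. By \eqref{eq:crude} and \eqref{eq:B},
\begin{align*}
\frac d{dt}\int W|\zeta|^p&\le-\frac b4\cD_\zeta+bc^pB_{1/8}[\om]+pc\int W|u||\zeta|^{p-1}\\
&\le-\frac b4\cD_\zeta+Cc\,(\cD_\mu+\cD_\zeta).
\end{align*}
For small $c$, the sum of the two derivatives is at most $-c'(\cD_\mu+\cD_\zeta)$ with $c'>0$. Lemma \ref{lem:wash} applies.
\end{proof}

\subsection{Steady states above the threshold}
We use the following case of Jeanjean's theorem \cite[Theorem 1.1]{J}. Let $I_\Lambda=I^1-\Lambda I^2$ be $C^1$ functionals on a Banach space, with $I^1$ coercive and $I^2\ge0$. Suppose that for all $\Lambda$ in an interval of $(0,\infty)$, the mountain-pass level between two fixed points exceeds the values of $I_\Lambda$ at these points. Then for almost every such $\Lambda$ there is a bounded Palais--Smale sequence at that level.

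\begin{proof}[Proof of Theorem \ref{thm:amp}(2)]
Fix $\Lambda_0\in(1,\vartheta)$. Let $-\phi''=\Lambda_0\one_{y<h}$ with $\phi(0)=\phi(1)=0$. For small $h$,
\[
\int_0^1\Big(\tfrac12\phi'^2-\Lambda_0\big(\phi-\tfrac{y^2}2\big)_+\Big)dy\le-\frac{\Lambda_0^2}2\Big(\frac{h^3}3-\frac{h^4}4\Big)+\frac{\Lambda_0h^3}6<0 .
\]
Let $N$ be smooth and convex, with $N=0$ on $(-\infty,\gamma]$ and $N'=1$ on $[2\gamma,\infty)$. For small $\gamma>0$, the integral stays negative when $(\cdot)_+$ is replaced by $N$. On $H^1_0(\Om)$, define
\[
I_\Lambda(\psi)=\int\Big(\tfrac12|\nabla\psi|^2-\Lambda N\big(\psi-\tfrac{y^2}2\big)\Big)dz,\qquad\Lambda_0\le\Lambda\le\vartheta .
\]
Cutting off $\phi(y)$ outside a long $x$-interval gives a point where every $I_\Lambda$ is negative. Moreover,
\[
N(\psi-\tfrac{y^2}2)+|\psi|N'(\psi-\tfrac{y^2}2)\lesssim\psi^4,
\]
so the mountain-pass level from $0$ to that point is positive. Hence some $I_\Lambda$ has a bounded Palais--Smale sequence $\psi_n$ at a positive level.

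If $\|\psi_n\|_{L^4}\to0$, then $I_\Lambda'(\psi_n)\psi_n\to0$ forces $\psi_n\to0$ in $H^1_0$, which is impossible. We also have $\|\psi\|_{L^4}^4\lesssim\|\psi\|_{H^1}^2\sup_j\|\psi\|^2_{L^4(j<x<j+1)}$. So after translations, a subsequence has a weak limit $\psi\ne0$. It solves
\[
-\Delta\psi=\Lambda N'(\psi-\tfrac{y^2}2).
\]
By elliptic regularity, $\psi$ is smooth and tends to $0$ as $|x|\to\infty$. Thus $\om=\Delta\psi$ has compact support, and $|\om|\le\vartheta$. It is steady because it is a function of the total stream function $\psi-y^2/2$.
\end{proof}

\section{Proof of the spectral criterion}\label{sec:crit}

We work under the hypotheses of Theorem \ref{thm:crit}(1) and enlarge $\Lambda$ so that $|\om(t)|\le\Lambda$ for all $t$. Condition \eqref{H3} and the exponential localization persist in time. We use nothing else about the data, so we may take $[t_0,t_1]=[0,T]$. By \eqref{eq:uinf},
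\begin{equation}\label{eq:eta}
\|u[\tilde\om]\|_{L^\infty}\le\eta:=C\sqrt{\Lambda\ep}\qquad\text{whenever }|\tilde\om|\le|\om|.
\end{equation}
With $b=pa$ and $W=e^{-bx}$,
\begin{equation}\label{eq:dM}
\frac{dM}{dt}=-b\int W(f+u^x)|\om|^p+p\int Wf''u^y\,\om|\om|^{p-2}.
\end{equation}
We estimate the time integrals of the two terms. No constant depends on $T$.

\subsection{The back-flow}

\begin{proposition}\label{prop:back}
For each $p\in(1,2)$, if $\ep$ is small enough, then
\[
\int_0^T\!\!\int W(f+u^x)|\om|^p\ge\frac\delta4\int_0^T\cD-CM(0).
\]
\end{proposition}

\begin{proof}
If $f(0)>0$, then $\min f>0$. For small $\ep$ we have $|u|\le f/2$, and we are done. So assume $f(0)=0$, and put $\lambda_0=f'(0)\ge\delta$.

Fix $r\in(p,2)$ and $\gamma=(1-\vartheta)\delta/4$. Let $\tau\in(0,\gamma)$ be small. Choose $\kappa<\frac14$ such that $|f'-\lambda_0|\le\tau/2$ on $[0,2\kappa]$ and $\Lambda\mathcal E(b,2\kappa)\le\gamma$. Assume $\ep\le\tau$.

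We isolate the large vorticity near the wall. Let $0\le\chi(y)\le1$ be smooth, equal to $1$ on $[0,\kappa]$ and supported in $[0,2\kappa]$. Set
\[
\mu=\chi(y)\,\Theta(\lambda_0-q),\qquad\Theta(s)=\sign(s)(|s|-\tau)_+,\qquad\zeta=\om-\mu .
\]
For $y\le2\kappa$ we have $|\lambda_0-q-\om|\le\tau/2$. So wherever $\Theta(\lambda_0-q)\ne0$ in this layer, it has the sign of $\om$, and $|\om|\ge|\Theta(\lambda_0-q)|+\tau/2$. Consequently
\[
|\mu|+|\zeta|=|\om|,\qquad|\mu|\le C_\tau|\om|^p,\qquad|\zeta|\le2\tau\ \text{ for }y\le\kappa .
\]
Since $q$ is transported, $D_t|\mu|=\chi'u^y|\Theta(\lambda_0-q)|\le C_{\tau,\kappa}\,\eta\,y|\om|^p$.

Apply \eqref{eq:B} to $\zeta\one_{y\le\kappa}$. For $\zeta\one_{y>\kappa}$, use the first inequality in \eqref{eq:B}, then \eqref{eq:eta}, then \eqref{eq:hardy} with $\alpha=(r-1)/p$. This gives
\begin{equation}\label{eq:Bzeta}
B_\gamma[\zeta]\le C\big(\tau^{r-p}+(\eta/\kappa)^{r-p}\big)\cD,
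\end{equation}
with $C$ independent of $\tau,\kappa,\ep$.

By \eqref{H3}, either $\mu\ge0$ or $|\mu|\le\vartheta\lambda_0$. On the support of $\mu$ we have $y<\frac12$ and $f\ge(\lambda_0-\gamma)y$. Let $\cD_\mu=\int Wy|\mu|$. In both cases Lemma \ref{lem:drift} gives
\[
\int W(f+u^x[\mu])|\mu|\ge\big((1-\vartheta)\lambda_0-2\gamma\big)\cD_\mu\ge2\gamma\cD_\mu .
\]
Therefore
\begin{equation}\label{eq:dmu}
\frac d{dt}\int W|\mu|\le-b\gamma\cD_\mu+b\Lambda B_\gamma[\zeta]+C_{\tau,\kappa}\,\eta\,\cD .
\end{equation}
By \eqref{eq:B}, $B_{2\gamma}[\om]\le B_\gamma[\zeta]+C\cD_\mu$. Integrating \eqref{eq:dmu} and using \eqref{eq:Bzeta}, we obtain
\[
\int_0^TB_{2\gamma}[\om]\le\big(C\tau^{r-p}+C_{\tau,\kappa}\,\eta^{r-p}\big)\int_0^T\cD+C_\tau M(0).
\]
Finally, $2\gamma\le\delta/2$ gives $\int W(f+u^x)|\om|^p\ge\frac\delta2\cD-\Lambda^pB_{2\gamma}[\om]$. Choose $\tau$ small, then $\kappa$, then $\ep$.
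\end{proof}

\subsection{Averages of the weighted vorticity}
Put $\theta=e^{-ax}\om$ and $g=y^{1/p}\theta$. Then $M=\|\theta\|_{L^p}^p$ and $\cD=\|g\|_{L^p}^p$. With $\mathcal T\theta=f''e^{-ax}u^y[e^{ax}\theta]$, the equation becomes
\begin{equation}\label{eq:theta}
\p_t\theta+f(\p_x+a)\theta-\mathcal T\theta=-\nabla\cdot(u\theta)-au^x\theta .
\end{equation}
We have $|u|^p\le\eta^{p-1}y$ for $y\ge\eta$, and $|\om|^p\le\Lambda^p(\eta/y)^{p-1}$ for $y<\eta$. So \eqref{eq:hardy} gives
\begin{equation}\label{eq:utheta}
\|u\theta\|_{L^p}^p\lesssim\eta^{p-1}\cD .
\end{equation}

Take the Fourier transform in $x$ and let $s=a+i\xi$. The transpose of the linear generator in \eqref{eq:theta} is
\[
L_\xi\varphi=-sf\varphi+s(\p_y^2+s^2)^{-1}(f''\varphi).
\]
The inverse has Dirichlet conditions and exists because $0<a<\pi$. The operator $L_\xi$ is bounded on $X=\{\varphi\in C^1([0,1]):\varphi(0)=0\}$ and depends smoothly on $\xi$.

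\begin{lemma}\label{lem:res}
If $\re\lambda>0$, then $\lambda-L_\xi$ is invertible on $X$. Uniformly in such $\lambda$ and for $\xi$ in a compact set,
\[
|(\lambda-L_\xi)^{-1}h\,(y)|\lesssim\frac y{\re\lambda+y}\|h\|_X .
\]
\end{lemma}

\begin{proof}
Write $\lambda-L_\xi=(I-\mathcal K)(\lambda+sf)$, where
\[
\mathcal K\phi=s(\p_y^2+s^2)^{-1}\Big(f''\,\frac y{\lambda+sf}\,\frac\phi y\Big).
\]
On the closed half-plane $\re\lambda\ge0$ we have $|\lambda+sf|\ge\re\lambda+a\delta y$. Hence $y/(\lambda+sf)$ is uniformly bounded. As an element of $L^1(0,1)$, it is continuous in $(\lambda,\xi)$ and tends to $0$ as $|\lambda|\to\infty$.

The operator $(\p_y^2+s^2)^{-1}$ is bounded from $L^1$ to $X$ and compact from $L^\infty$ to $X$. So $\mathcal K$ is compact on $X$, is norm continuous in $(\lambda,\xi)$, and vanishes as $|\lambda|\to\infty$. A solution of $\phi=\mathcal K\phi$ solves \eqref{eq:rayleigh}, so it is zero by $(\mathrm S_a)$. Thus $(I-\mathcal K)^{-1}$ exists and is uniformly bounded. The lemma follows from $|\phi(y)|\le y\|\phi\|_X$.
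\end{proof}

For a function $\Phi$ on $\Om$, write $\Phi\star\theta(x)=\int\Phi(x-x',y)\theta(x',y)\,dx'dy$. In the next lemma, $\|\cdot\|$ is the $L^p$ norm in space and in $t\in(0,T)$.

\begin{lemma}\label{lem:obs}
Let $\hat m\in C_c^\infty(\R)$, $h\in C_c^\infty(0,1)$ and $\nu>0$. For all $p<2$ close enough to $2$,
\[
\|(m\otimes h)\star g\|\le\nu\|g\|+CM(0)^{1/p}+C\|u\theta\| .
\]
\end{lemma}

\begin{proof}
Let $h_1=y^{1/2}h$. Then $\|(m\otimes h)\star g-(m\otimes h_1)\star\theta\|=o(1)\|g\|$ as $p\to2$. So it suffices to estimate $(m\otimes h_1)\star\theta$.

For $\sigma>0$ and $t\ge0$, define $\Phi$ by
\[
\hat\Phi(t,\xi)=\hat m(\xi)e^{-\sigma t}e^{tL_\xi}h_1 .
\]
By Lemma \ref{lem:res}, $e^{tL_\xi}$ is a Cauchy integral over a fixed contour in $\{\re\lambda\le\sigma/2\}$, for all $\xi$ in the support of $\hat m$. Differentiating twice in $\xi$ gives
\begin{equation}\label{eq:Phi}
y^{-1}|\Phi|+|\nabla\Phi|\le C_\sigma e^{-\sigma t/2}(1+x^2)^{-1}.
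\end{equation}
Testing \eqref{eq:theta} with $\Phi(t-t',x-x',y)$, we find
\begin{align*}
(m\otimes h_1)\star\theta(t)={}&\Phi(t)\star\theta(0)+\sigma\int_0^t\Phi\star\theta\,dt'\\
&+\int_0^t\Big(\p_y\Phi\star(u^y\theta)-(\p_x\Phi+a\Phi)\star(u^x\theta)\Big)dt' .
\end{align*}
In the integrals, $\Phi$ is evaluated at time $t-t'$ and the solution at time $t'$. By \eqref{eq:Phi}, the first and third terms have norm at most $C_\sigma(M(0)^{1/p}+\|u\theta\|)$.

Extend $g$ by zero outside $(0,T)$. The second term is $E_pg$, where
\[
E_pg(t)=\sigma\int_{-\infty}^t\big(y^{-1/p}\Phi(t-t')\big)\star g(t')\,dt' .
\]
At time frequency $\tau$, the kernel of $E_2$ has symbol $\sigma y^{-1/2}\hat m(\xi)(\sigma+i\tau-L_\xi)^{-1}h_1$. By Lemma \ref{lem:res}, this is bounded by $C\sigma y^{1/2}/(\sigma+y)\le C\sqrt\sigma$, with $C$ independent of $\sigma$. By Plancherel's theorem we may fix $\sigma$ so that $\|E_2\|_{L^2\to L^2}\le\nu/4$.

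By \eqref{eq:Phi}, $E_2$ is bounded in $L^{3/2}$, and $\|E_p-E_2\|_{L^p\to L^p}\to0$ as $p\to2$. Interpolation gives $\|E_p\|_{L^p\to L^p}\le\nu/2$ for $p$ close to $2$.
\end{proof}

\subsection{The stretching term}

\begin{proposition}\label{prop:stretch}
For every $\nu>0$ there are $p\in(\frac32,2)$ and $C$, independent of $\ep$, such that
\[
\int_0^T\!\!\int Wf''u^y\,\om|\om|^{p-2}\le(5\nu+C\eta^{p-1})\int_0^T\cD+CM(0).
\]
\end{proposition}

\begin{proof}
The inner integral equals $\int(S_pg)\,g|g|^{p-2}$, where $S_p=y^{1/p-1}\mathcal Ty^{-1/p}$. By \eqref{eq:Kint} and \eqref{eq:schur}, $S_2$ is bounded on $L^{3/2}$ and on $L^2$, and
\begin{equation}\label{eq:Sp}
\|S_p-S_2\|_{L^p\to L^p}\lesssim\int_0^\infty|t^{-1/p}-t^{-1/2}|\,\ell(t)\,t^{-1/p}dt\to0\qquad(p\to2).
\end{equation}
The kernel $K^y$ is odd in $x$ and symmetric in $(y,y')$. So the symmetric part of $S_2$ has kernel
\[
\frac{K^y(x,y,y')}{2\sqrt{yy'}}\big(f''(y)e^{-ax}-f''(y')e^{ax}\big).
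\]
Since $f''$ is continuous, the last factor is small where $|x|+|y-y'|<r_0$. By \eqref{eq:schur}, this part of the kernel has $L^2$ operator norm at most $\nu/2$ when $r_0$ is small. By \eqref{eq:Kfar}, the rest lies in $L^1_xL^2_{y,y'}$, and this norm dominates the operator norm. Approximate it within $\nu/2$ by a finite sum
\[
R=\sum_jm_j(x)\tilde h_j(y)h_j(y')
\]
with real factors, $\hat m_j\in C_c^\infty(\R)$ and $h_j,\tilde h_j\in C_c^\infty(0,1)$.

The operator $S'=S_2-R$ satisfies $\re\langle S'g,g\rangle\le\nu\|g\|_{L^2}^2$ and is bounded on $L^{3/2}$. For $t\ge0$, the norm of $e^{tS'}$ is therefore at most $e^{\nu t}$ on $L^2$ and at most $e^{Ct}$ on $L^{3/2}$. By the Riesz--Thorin theorem, it is at most $e^{2\nu t}$ on $L^p$ when $p$ is close to $2$. Differentiating $\|e^{tS'}g\|_{L^p}^p$ at $t=0$ gives
\[
\int(S'g)\,g|g|^{p-2}\le2\nu\cD .
\]
Together with \eqref{eq:Sp}, this shows that for $p$ close to $2$,
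\[
\int(S_pg)\,g|g|^{p-2}\le3\nu\cD+\|Rg\|_{L^p}\|g\|_{L^p}^{p-1}.
\]
Apply Lemma \ref{lem:obs} to each of the finitely many terms of $R$. For $p$ still closer to $2$, we get the space-time bound $\|Rg\|\le\nu\|g\|+CM(0)^{1/p}+C\|u\theta\|$. Young's inequality and \eqref{eq:utheta} finish the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(1) Take $\nu=a\delta/50$ and the corresponding $p$ from Proposition \ref{prop:stretch}. Integrate \eqref{eq:dM} and use Propositions \ref{prop:back} and \ref{prop:stretch}. For small $\ep$ this gives \eqref{eq:main}. Washout follows from Lemma \ref{lem:wash}.

If $f(0)>0$, then \eqref{eq:dM} and \eqref{eq:crude} give $M'\le-cM+C\cD$. With \eqref{eq:main}, this yields
\[
(t_1-t_0)M(t_1)\lesssim\int_{t_0}^{t_1}M\lesssim M(t_0).
\]
So $M$ is halved over every interval of a fixed length.

(2) Let $\phi\ne0$ solve \eqref{eq:rayleigh} with $s=a+i\xi$ and $\re\lambda\ge0$. Then $h=\phi''+s^2\phi$ is bounded and non-zero. For a cutoff $\varphi\in C_c^\infty(\R)$, put $\theta_L=\varphi(x/L)e^{\lambda t+i\xi x}h(y)$.

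On $[0,T]$, the $L^p$ norm of $\theta_L$ is of order $L^{1/p}$. It solves the linear part of \eqref{eq:theta} up to an error $O(L^{1/p-1})$, because the kernel of $\mathcal T$ decays exponentially. The linear flow is bounded in $L^p$ on $[0,T]$. So for large $L$, the linear solution with data $\theta_L(0)$ satisfies $\int_0^T\cD\ge cTM(0)$, with $c>0$ independent of $T$. With a smaller $c$, the same holds for its real or its imaginary part. Let $\om_{in}$ be the corresponding datum.

The nonlinear solution $\om_\alpha$ with data $\alpha\om_{in}$ is $O(\alpha)$ in $L^\infty$ on $[0,T]$, by Gr\"onwall's inequality. Hence $\om_\alpha/\alpha$ converges weakly-$*$ to the linear solution as $\alpha\to0$. By lower semicontinuity, $\om_\alpha$ violates \eqref{eq:main} when $T$ is large and $\alpha$ is small.
\end{proof}

\section{Stability of concave and convex profiles}\label{sec:verify}

\subsection{The pseudomomentum}
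For concave $f$, define
\begin{equation}\label{eq:A}
A(y,q)=\max_{0\le Y\le1}\int_y^Y(f'(y')-q)\,dy'=qy-f(y)+\max_{0\le Y\le1}\big(f(Y)-qY\big).
\end{equation}
Let $\tilde q$ be the point of $[f'(1),f'(0)]$ nearest to $q$. The maximum is attained at $Y=0$ if $q>f'(0)$, at $Y=1$ if $q<f'(1)$, and where $f'(Y)=q$ otherwise. Since $f'$ is monotone and Lipschitz, there is $c=c(f)>0$ such that
\begin{equation}\label{eq:Abounds}
c\,(\tilde q-f'(y))^2+y\,(q-f'(0))_+\le A(y,q)\le|q-f'(y)| .
\end{equation}
Along a solution, \eqref{eq:A} gives $D_tA=-\om u^y$. We also have
\begin{equation}\label{eq:taylor}
\int_0^1\om u^y\,dy=\frac12\p_x\int_0^1(\psi_x^2-\psi_y^2)\,dy .
\end{equation}
Therefore, for the weights $\varphi=1$, $x$ and $e^{-x}$,
\begin{equation}\label{eq:virial}
\frac d{dt}\int\varphi(x)A=\int\varphi'(x)\Big((f+u^x)A+\tfrac12(\psi_x^2-\psi_y^2)\Big).
\end{equation}
The next bound is classical in substance \cite{CM,MS}.

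\begin{lemma}\label{lem:lyap}
If $f$ is concave or convex, then for all $t\ge0$,
\[
\|\om(t)\|_{ul}\le\|\om_{in}\|_{L^1}+C\|\om_{in}\|_{L^1}^{1/2}.
\]
\end{lemma}

\begin{proof}
For concave $f$, both $\int A$ and $\int|q-\tilde q|$ are conserved. Each is at most $\|\om_{in}\|_{L^1}$. By \eqref{eq:Abounds}, $|\om|\le|q-\tilde q|+CA^{1/2}$, which gives the claim. For convex $f$, use the density \eqref{eq:A} built from $-f$ and $-q$.
\end{proof}

\subsection{The spectral condition}

\begin{lemma}\label{lem:spec}
Let $f\ge\delta y$. If $f''\le0$, or if $f''>0$ on $[0,1]$, then $(\mathrm S_a)$ holds for all small $a>0$.
\end{lemma}

\begin{proof}
Let $\phi$ solve \eqref{eq:rayleigh} with $s=a+i\xi$, $\re\lambda\ge0$ and $\|\phi\|_{L^2}=1$. The function $\varphi=s\phi/(\lambda+sf)$ is bounded, and $\phi''+s^2\phi=f''\varphi$. Test this equation with $\bar\phi$, and test $(\lambda+sf)\varphi=s\phi$ with $f''\bar\varphi$. The real parts are
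\begin{align}
\int|\phi'|^2+\xi^2-a^2&=-\re\int f''\varphi\bar\phi,\label{eq:id1}\\
\int(\re\lambda+af)f''|\varphi|^2&=a\Big(|s|^2-\int|\phi'|^2\Big).\label{eq:id2}
\end{align}

\smallskip\noindent\textbf{Case 1: $f''\le0$.}
By \eqref{eq:id2}, $\int f|f''||\varphi|^2\le\int|\phi'|^2-|s|^2$. Use this and $2|\varphi\phi|\le f|\varphi|^2+|\phi|^2/f$ in \eqref{eq:id1}. We get
\[
\int\Big(|\phi'|^2+\frac{f''}f|\phi|^2\Big)\le a^2-3\xi^2 .
\]
The left side equals $\int f^2|(\phi/f)'|^2$. The function $\phi/f$ is bounded and vanishes at $y=1$. By Hardy's inequality, the left side is thus at least $\frac{\delta^2}4\int|\phi/f|^2$. This is impossible if $a<\delta/(2\|f\|_{L^\infty})$.

\smallskip\noindent\textbf{Case 2: $f''>0$.}
Suppose there are solutions for a sequence $a_n\to0$. By \eqref{eq:id2},
\[
\int ff''|\varphi_n|^2+\int|\phi_n'|^2\le|s_n|^2,
\]
so $|s_n|\ge\pi$. Hardy's inequality gives $\int|\phi_n|^2/f\lesssim\|\phi_n'\|_{L^2}$. Hence the right side of \eqref{eq:id1} is $O(|s_n|^{3/2})$, and $s_n$ is bounded.

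Along a subsequence, $s_n\to i\xi\ne0$, $\phi_n\rightharpoonup\phi\ne0$ in $H_0^1$, and $\varphi_n\rightharpoonup\varphi$ in $L^2(f\,dy)$. In the limit $\phi''-\xi^2\phi=f''\varphi$, which forces $\varphi\ne0$. It follows that $\lambda_n$ is bounded, and \eqref{eq:id2} gives $\re\lambda_n\to0$. Thus $\phi=(f-c)\varphi$ for some real $c$.

We claim that $\varphi\in L^2(0,1)$. This is clear if $f(0)>0$. If $f(0)=0$, then $|f-c|\gtrsim y$ near $0$, and Hardy's inequality applies. Consequently $\phi$ vanishes at the zeros of $f-c$, of which there are at most two.

On each component of $(0,1)\setminus\{f=c\}$,
\[
\big((\phi'-f'\varphi)\bar\phi\big)'=(f-c)^2|\varphi'|^2+\xi^2|\phi|^2 .
\]
At an endpoint $y_0$ of the component, $\phi(y_0)=0$. So $(\phi'-f'\varphi)\bar\phi/(y-y_0)$ is integrable, and $(\phi'-f'\varphi)\bar\phi\to0$ along a sequence tending to $y_0$. Integrating gives $\phi=0$, a contradiction.
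\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:concave}(1) and \ref{thm:convex}]
Assume $f(0)\le f(1)$. In both theorems $f(1)>0$, so $f\ge\delta y$ after decreasing $\delta$. Lemma \ref{lem:spec} gives $(\mathrm S_a)$, and Lemma \ref{lem:lyap} keeps $\|\om(t)\|_{ul}$ small for all time.

Suppose $f(0)=0$. For concave $f$ we have $f'\le f'(0)$, so small data satisfy the first alternative of \eqref{H3}. For convex $f$ we have $0\le f'-f'(0)\le f'(1)-f'(0)<f'(0)$, so they satisfy the second. Theorem \ref{thm:crit}(1) applies.
\end{proof}

\section{Upstream escape between two stagnant walls}\label{sec:up}

We now prove Theorem \ref{thm:concave}(2). Let $f$ be concave and satisfy \eqref{H1}, with $f(0)=f(1)=0$. After a reflection, $f'(0)\ge|f'(1)|>0$. We minimize the pseudoenergy under a bound on the pseudomomentum, by concentration compactness \cite{L}. Its use for dynamical conclusions follows \cite{CaL,BNL}.

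\subsection{The variational problem}
Fix $\Lambda\in(0,1]$. Constants may depend on $f$ and $\Lambda$. We write
\[
w=-\om=q-f',\qquad-\Delta\psi=w,\qquad k=-f''\ge0,\qquad\Psi_\sigma(y)=\int_0^y(f+\sigma)\,dy' .
\]
Define
\[
\Pi(y,q)=\max_{0\le Y\le1}\int_y^Yf(y')(f'(y')-q)\,dy' .
\]
The maximum is attained at the same $Y=Y(q)$ as in \eqref{eq:A}. Both $A$ and $\Pi$ are convex in $q$, and $0\le\Pi\lesssim A$. Set
\begin{gather*}
\cP(w)=\int A,\qquad\cH(w)=\int\big(\Pi-\tfrac12|\nabla\psi|^2\big),\\
\cF(w)=\int\Big((f+u^x)A+\tfrac12(\psi_x^2-\psi_y^2)\Big).
\end{gather*}
Along solutions, $D_t\Pi=-f\om u^y$ and $\frac d{dt}\frac12\int|u|^2=-\int f\om u^y$. So $\cH$ is conserved, as is $\cP$. By \eqref{eq:virial}, $\frac d{dt}\int xA=\cF$.

Call $w$ \emph{admissible} if $f'(1)\le q\le f'(0)+\Lambda$ and $\cP(w)<\infty$. The flow preserves this class. Write $w=\tilde w+\mu$ with $\mu=(q-f'(0))_+$. By \eqref{eq:Abounds}, $\tilde w^2+y\mu\lesssim A$. Then \eqref{eq:hardy}, \eqref{eq:bathtub} and \eqref{eq:uinf} give
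\begin{equation}\label{eq:adm}
\|u\|_{L^2}^2+\int\Big(\int_0^1|w|\,dy\Big)^2dx+\|u\|_{L^\infty}^4\lesssim\cP(w).
\end{equation}
For every $\psi^*\in H_0^1(\Om)$,
\begin{equation}\label{eq:dual}
\cH(w)\le\int\big(\Pi-w\psi^*+\tfrac12|\nabla\psi^*|^2\big),
\end{equation}
with equality when $\psi^*=\psi$. For $\rho>0$, let $\mathcal A_\rho$ be the set of admissible $w$ with $\cP(w)\le\rho$. Define $\beta$ by
\[
\inf_{\mathcal A_\rho}\cH=-\beta\rho .
\]

The trial state in the next lemma is a slowly varying vertical shift of the profile, with a thin eddy at the wall. Its scaling is that of the Korteweg--de Vries equation, familiar from formal long-wave theories of wall-bounded flows (see \cite{SB}).

\begin{lemma}\label{lem:trial}
For small $\rho$, we have $\beta\gtrsim\rho^{2/3}$.
\end{lemma}

\begin{proof}
For a small function $h=h(x)\ge0$, take
\[
q=f'((y-h)_+)+\Lambda\one_{y<h},\qquad\psi^*=h(x)f(y).
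\]
Then
\[
\Pi-w\psi^*=\int_{(y-h)_+}^yk(y')\big(\Psi_0(y)-\Psi_0(y')-hf(y)\big)dy'+\Lambda\one_{y<h}(\Psi_0-hf).
\]
The last term has $y$-integral $-\frac13\Lambda f'(0)h^3+O(h^4)$.

Integrate the first term in $y$ and add $\frac12\int(\psi_y^*)^2dy=\frac12h^2\int kf\,dy$. The result is
\[
\int_0^1k(y')\Big[\int_{y'}^{\min\{y'+h,1\}}\big(\Psi_0(y)-\Psi_0(y')-hf(y)\big)dy+\tfrac12h^2f(y')\Big]dy' .
\]
For $y'<1-h$, Taylor expansion shows that the bracket is $-\frac13f'(y')h^3+O(h^4)$. For $y'>1-h$, it is $O(h^3)$ because $f(1)=0$. So the integral equals $\frac16(f'(1)^2-f'(0)^2)h^3+O(h^4)$, whose leading term is non-positive. By \eqref{eq:dual},
\[
\cH(w)\le\int\Big(\tfrac12\|f\|_{L^2}^2h'^2-\tfrac13\Lambda f'(0)h^3+Ch^4\Big)dx .
\]
Also $A\lesssim h^2+y\one_{y<h}$, so $\cP(w)\lesssim\int h^2dx$.

Choose $0\le h_0\in C_c^\infty(\R)$ for which the first two terms have negative total integral. Let $h(x)=\alpha h_0(\sqrt\alpha\,x)$. For small $\alpha$ we get $\cH\le-c\alpha^{5/2}$ and $\cP\le C\alpha^{3/2}$.
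\end{proof}

From now on $\rho$ is small. Let $\mathcal J=\cH+\beta\cP$. We claim that
\begin{equation}\label{eq:J}
\mathcal J\ge0\text{ on }\mathcal A_\rho,\quad\text{with equality only if }w=0\text{ or }\cP(w)=\rho .
\end{equation}
Indeed, for $w\ne0$ let $l=\rho/\cP(w)\ge1$. Apply \eqref{eq:dual} to $w(x/l,y)$ with $\psi^*=\psi(x/l,y)$. This gives
\[
-\beta\rho\le l\,\cH(w)-\tfrac12(l-l^{-1})\|\psi_x\|_{L^2}^2,
\]
which implies \eqref{eq:J}.

We also need a pointwise minimization. For $\sigma\ge0$ and fixed $y,\psi$, consider
\begin{equation}\label{eq:point}
q\mapsto\Pi+\sigma A-(q-f'(y))\psi,\qquad f'(1)\le q\le f'(0)+\Lambda .
\end{equation}
Put $\Psi=\Psi_\sigma(y)-\psi$. The function \eqref{eq:point} is convex, with derivative $\Psi-\Psi_\sigma(Y(q))$ almost everywhere. If $\Psi=0$, its minimizers satisfy $q\ge f'(0)$. Otherwise its only minimizer is
\begin{equation}\label{eq:F}
q=F(\Psi):=\begin{cases}f'(0)+\Lambda,&\Psi<0,\\ f'(Y),&\Psi=\Psi_\sigma(Y),\ 0<Y\le1,\\ f'(1),&\Psi>\Psi_\sigma(1).\end{cases}
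\end{equation}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let $w_n$ be a minimizing sequence for $\cH$ in $\mathcal A_\rho$. Then there is a minimizer $w$ such that $\cF(w_n)\to\cF(w)$ along a subsequence.
\end{lemma}

\begin{proof}
Suppose first that $\|u_n\|_{L^\infty}\to0$, and let $\sigma=\beta/2$. For large $n$, we can write $\Psi_\sigma(y)-\psi_n=\Psi_\sigma(Y)$ with $Y\in[0,1]$, and $Y-y\to0$ uniformly. The minimum of \eqref{eq:point} is then
\[
-\int_Y^yk(y')\big(\Psi_\sigma(y')-\Psi_\sigma(Y)\big)dy'=-\frac12\Big(\frac{k(y)}{f(y)+\sigma}+o(1)\Big)\psi_n^2 .
\]
For every $\psi\in H^1_0$,
\[
\int\Big(\psi_y^2-\frac k{f+\sigma}\psi^2\Big)=\int(f+\sigma)^2\Big|\p_y\frac\psi{f+\sigma}\Big|^2\ge0 .
\]
The equality case of \eqref{eq:dual} now gives $\cH(w_n)+\sigma\cP(w_n)\ge-o(1)$. This contradicts $\cH(w_n)\to-\beta\rho$.

So, after translating and passing to a subsequence, $\sup_y|u_n(0,y)|\ge c>0$ and $w_n\rightharpoonup w$ weakly-$*$ in $L^\infty$. Then $u_n\to u$ locally uniformly, so $w\ne0$. By convexity, $w\in\mathcal A_\rho$.

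We may assume that $\cP(w_n\one_{|x|<j})\to\rho_j$ for each integer $j$. Let $R_n\to\infty$ so slowly that $w_n^1=w_n\one_{|x|<R_n}$ satisfies $\cP(w_n^1)\to\sup_j\rho_j$. Then
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\cP(w_n^1\one_{|x|>j})=0 .
\]
By \eqref{eq:adm}, the velocity of $w_n^1$ converges to $u$ in $L^2\cap L^\infty$. The velocity of $w_n^2=w_n-w_n^1$ tends weakly to $0$ in $L^2$. Hence
\[
\mathcal J(w_n^1)+\mathcal J(w_n^2)=\mathcal J(w_n)+o(1)\le o(1).
\]
Both terms on the left are non-negative, so $\mathcal J(w)\le0$ by lower semicontinuity. By \eqref{eq:J}, $\cP(w)=\rho$ and $w$ is a minimizer.

It follows that $\cP(w_n^2)\to0$, so $u_n\to u$ in $L^2\cap L^\infty$. For bounded $\varphi$, apply lower semicontinuity with the weights $\|\varphi\|_{L^\infty}\pm\varphi$. Since $\cP(w_n)\to\cP(w)$, we obtain $\int\varphi A_n\to\int\varphi A$. Taking $\varphi=f+u^x$ gives $\cF(w_n)\to\cF(w)$.
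\end{proof}

\subsection{The minimizers are small solitary waves}

\begin{lemma}\label{lem:wave}
Every minimizer $w$ satisfies $\cF(w)\le-\beta\rho$ and $\|w\|_{L^1}\lesssim\rho^{1/3}$. Moreover, $\|w\|_{L^\infty}\le\Lambda+o(1)$ as $\rho\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, $\cP(w)=\rho$ and $\mathcal J(w)=0$. Since
\[
\mathcal J(w)=\mathcal J(w_+)+\mathcal J(-w_-)+\int w_+(-\Delta)^{-1}w_-,
\]
and the Green function of $-\Delta$ is positive, $w$ has one sign.

Freeze the stream function $\psi$ of $w$. By \eqref{eq:dual}, $w$ minimizes the convex functional $w'\mapsto\int(\Pi(y,f'+w')-w'\psi)$ on $\mathcal A_\rho$. The constraint is convex and $\cP(0)<\rho$, so there is a Lagrange multiplier $\sigma\ge0$. Thus $q$ minimizes \eqref{eq:point} almost everywhere.

The function $\Psi=\Psi_\sigma-\psi$ satisfies $\Delta\Psi=q$. Almost everywhere on $\{\Psi=0\}$ we have both $\Delta\Psi=0$ and $q\ge f'(0)>0$. So this set is null, and $q=F(\Psi)$.

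By \eqref{eq:F}, $\tilde q=f'(Y)$ for some $Y$ with $|\Psi_0(Y)-\Psi_0(y)|\le|\psi|\lesssim\rho^{1/4}$. Since $\Psi_0$ has a continuous inverse, the $L^\infty$ bound follows.

The field $V=(\Psi_y,-\Psi_x)=(f+\sigma,0)+u$ is tangent to the walls. Since $q$ is a function of $\Psi$, we have $\nabla\cdot(H(q)V)=0$ for every continuous $H$. In particular, $w$ is a traveling wave of velocity $-\sigma$. We also get
\[
\nabla\cdot(AV)=w\psi_x,\qquad\nabla\cdot(wV)=-f''\psi_x .
\]
The minimum of \eqref{eq:point} is a concave Lipschitz function of $\psi$ with supergradient $-w$. Therefore $\p_x(\Pi+\sigma A-w\psi)=-w\psi_x$. Integrate these three identities in $y$ and use \eqref{eq:taylor}. The following functions of $x$ are constant:
\begin{gather}
\int_0^1\Big((f+\sigma+u^x)A+\tfrac12(\psi_x^2-\psi_y^2)\Big)dy,\label{eq:c1}\\
\int_0^1\Big(\Pi+\sigma A-w\psi+\tfrac12(\psi_y^2-\psi_x^2)\Big)dy,\label{eq:c2}\\
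\int_0^1\big((f+\sigma+u^x)w+f''\psi\big)dy.\label{eq:c3}
\end{gather}
The first two lie in $L^1(\R)$ and the third in $L^2(\R)$, so all three vanish. Integrating \eqref{eq:c2} in $x$ gives $\cH(w)+\sigma\rho=\|\psi_x\|_{L^2}^2$, hence $\sigma\ge\beta$. Integrating \eqref{eq:c1} gives $\cF(w)=-\sigma\rho\le-\beta\rho$.

Since $f$ and $\psi$ vanish on both walls, \eqref{eq:c3} reads
\[
\sigma\int_0^1w\,dy=\p_x^2\int_0^1f\psi\,dy-\int_0^1u^xw\,dy .
\]
Test with a cutoff $\varphi(x/R)$ and let $R\to\infty$. As $w$ has one sign and $\psi\in L^2$, we get $\sigma\|w\|_{L^1}\le\int|u^xw|$.

This last integral is $O(\rho)$, because it is bounded by the following three terms. First, $\int|u^x\tilde w|\lesssim\rho$ by the Cauchy--Schwarz inequality. Second, $\int|u^x[\tilde w]|\mu\lesssim\rho$ by \eqref{eq:adm} and the bound $\|u[\tilde w]\|_{L^2_xL^\infty_y}\lesssim\|u[\tilde w]\|_{H^1}\lesssim\|\tilde w\|_{L^2}$. Third, $\int|u^x[\mu]|\mu\lesssim\int y\mu\lesssim\rho$ by \eqref{eq:Kint}, after bounding $\mu$ by $\Lambda$ at the lower of the two points. Thus $\|w\|_{L^1}\lesssim\rho/\beta\lesssim\rho^{1/3}$.
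\end{proof}

\subsection{Compactly supported perturbations}

\begin{proof}[Proof of Theorem \ref{thm:concave}(2)]
Assume $\ep\le1$ and let $\Lambda=\ep/2$. By Lemma \ref{lem:wave}, we can fix $\rho$ so small that a minimizer $w$ satisfies $\|w\|_{L^1}+\|w\|_{L^\infty}\le\ep$. By Lemmas \ref{lem:compact} and \ref{lem:wave}, there is $\nu>0$ such that
\[
w'\in\mathcal A_\rho,\quad\cH(w')\le-\beta\rho+\nu\quad\Longrightarrow\quad\cF(w')\le-\beta\rho/2 .
\]
Take $\om_{in}=-w\one_{|x|<R}$. For large $R$, the hypotheses of this implication hold for $w'=-\om_{in}$. By conservation, they hold for $-\om(t)$ at all times. Therefore
\begin{equation}\label{eq:center}
\int xA\le C-\tfrac12\beta\rho t .
\end{equation}

It remains to rule out that a vanishing amount of mass, very far upstream, accounts for \eqref{eq:center}. By \eqref{eq:hardy}, $\int e^{-x}|u|^2\lesssim\int e^{-x}y^2\om^2\lesssim\int e^{-x}A$. So \eqref{eq:virial} gives $\int e^{-x}A\le Ce^{C_1t}$ for some $C_1>0$. Since $|x|\le e^{|x|/2}$, it follows that $\int_{x<-4C_1t}|x|A\to0$. Then \eqref{eq:center} implies
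\[
\tfrac12\beta\rho t-C\le\tfrac14\beta\rho t+4C_1t\int_{x<-\beta t/4}A+o(1).
\]
As $A\le|\om|$, the theorem follows with $c=\beta/4$.
\end{proof}

\section{Discussion}\label{sec:discuss}

For concave profiles, the size of the curvature plays no role in whether small perturbations are washed out. The only obstruction is stagnation at both walls. In that case $\phi=f$ is a long-wave mode of zero speed, and a weak eddy turns it into a wave that moves upstream.

Several questions are not settled here.
\begin{itemize}
\item Theorem \ref{thm:concave}(2) disproves \eqref{eq:wash} for Poiseuille flow. It does not decide whether compactly supported perturbations of that flow decay on compact sets, since they may leave in both directions.
\item We do not know whether the $L^1$ smallness in Theorems \ref{thm:concave}(1) and \ref{thm:convex} can be dropped. It is used only in Lemma \ref{lem:lyap}.
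\item The endpoint $\vartheta=1$ in Theorem \ref{thm:amp} is open. So is the case of convex profiles with $f(0)=0$ and $f'(1)\ge2f'(0)$. There, fluid brought to the stagnant wall from the opposite wall would reach the critical amplitude.
\end{itemize}

\end{document}
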